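\documentclass[11pt,reqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ca}{\operatorname{Cap}_\tau}
\newcommand{\dist}{\operatorname{dist}}

\title{Simplicity of the spectrum in even-dimensional domains\\ with one small hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Dirichlet Laplacian in $\Om\setminus\overline{B(P,\e)}$, where $\Om\subset\R^N$ is a fixed bounded domain. Abatangelo, Grossi and Li asked for which domains a generic hole makes all the eigenvalues simple. For every even $N$ we prove that this happens
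\begin{itemize}
\item as soon as $\partial\Om$ has one point with pairwise distinct principal curvatures;
\item for $N=4$ and $\partial\Om$ connected and analytic, if and only if $\Om$ is not a solid of revolution about a line;
\item with no regularity of $\partial\Om$, if the multiple eigenvalues of $\Om$ have lower density zero.
\end{itemize}
The first two results allow arbitrary multiplicities and vanishing orders. The proof treats $\log\e$ as an independent complex variable. This turns a single eigenvalue that fails to split into an identity for the Green function of $\Om$ at all energies.
\end{abstract}

\section{Introduction and main results}

This paper deals with the question of whether one spherical hole is enough to remove all the multiplicities of the Dirichlet Laplacian.

Let $\Om\subset\R^N$, $N\ge2$, be bounded, open and connected, and let $d(P)=\dist(P,\partial\Om)$. For $P\in\Om$ and $0<\e<d(P)$ we set $\Om_\e(P)=\Om\setminus\overline{B(P,\e)}$ and consider
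\begin{equation}\label{pb}
\begin{cases}
-\Delta u=\la u&\text{in }\Om_\e(P),\\
u=0&\text{on }\partial\Om_\e(P).
\end{cases}
\end{equation}
We denote by $\Sigma$ the Dirichlet spectrum of $\Om$, by $E(\la)$ its eigenspaces and by $m(\la)$ their dimensions.

We first recall what is known. Micheletti \cite{Mi} and Uhlenbeck \cite{Uh} proved that a generic deformation of the boundary makes the spectrum simple. Their arguments use an infinite-dimensional space of deformations. Families with finitely many parameters need other methods, such as those of Hillairet and Judge \cite{HJ} for triangles.

A spherical hole has only $N+1$ parameters. Its effect on a simple eigenvalue as $\e\to0$ is described in \cite{Oz,Co,AFHL}. Multiple eigenvalues were studied by Flucher \cite{Fl} and by Abatangelo, L\'ena and Musolino \cite{ALM1,ALM2}. The branches leaving $\la$ are grouped by the vanishing order of the eigenfunctions at $P$. Abatangelo, Grossi and Li \cite{AGL} identified the leading coefficients in each group as the eigenvalues of an explicit Gram matrix. Splitting results for Neumann and fractional problems are in \cite{FLO,FRS}.

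These works separate branches by the first nonzero term of an expansion. They give no conclusion when the Gram matrix has a multiple eigenvalue, and for a given domain there is in general no way to compute these matrices. In \cite{AGL} it is asked whether small movements of the hole make all the eigenvalues simple. The authors observe that this fails for the ball in $\R^3$, and they raise the problem of finding the domains for which it holds.

\begin{defi}
A point $P\in\Om$ is a \emph{splitting point} if all the eigenvalues of \eqref{pb} are simple for all but countably many $\e\in(0,d(P))$. The domain $\Om$ has the \emph{splitting property} if, for all but countably many $\e>0$, all the eigenvalues of \eqref{pb} are simple for almost every $P$ with $d(P)>\e$.
\end{defi}

One splitting point implies the splitting property. If the property fails, then every $\Om_\e(P)$ has a multiple eigenvalue (Proposition \ref{dich}). This is the case when $\Om$ is invariant under the rotations of a three-dimensional subspace. Indeed, each $\Om_\e(P)$ then keeps a circle of symmetries, which acts nontrivially on some real eigenspace.

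\subsection{A curvature criterion}

We say that $\partial\Om$ is $C^2$ near $x_0$ if, near $x_0$, $\Om$ is the subgraph of a $C^2$ function. The principal curvatures $\kappa_1,\dots,\kappa_{N-1}$ are taken positive for a ball. Our main result is the following.

\begin{teo}\label{main}
Let $N$ be even. Assume that $\partial\Om$ is $C^2$ near one point, at which the principal curvatures are pairwise distinct. Then $\Om$ has the splitting property, and almost every point of $\Om$ is a splitting point.
\end{teo}

Nothing is assumed on the rest of the boundary or on the spectrum of $\Om$. For $N=2$ the condition on the curvatures is empty. The theorem is aimed at $N\ge4$, where rotations give a real obstruction. It follows from a statement that locates splitting points.

\begin{teo}\label{point}
Let $N$ be even, $P\in\Om$ and $d=d(P)$. Assume that $P$ has a unique nearest point $x_0\in\partial\Om$, that $\partial\Om$ is $C^2$ near $x_0$, and that the principal curvatures at $x_0$ satisfy $d\kappa_i<1$ and
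\begin{equation}\label{nonres}
\prod_i(1-d\kappa_i)^{\alpha_i}\ne\prod_i(1-d\kappa_i)^{\beta_i}\qquad\text{for all multi-indices }\alpha\ne\beta\text{ with }|\alpha|=|\beta|.
\end{equation}
Then $P$ is a splitting point.
\end{teo}

\begin{cor}\label{ell}
An ellipsoid of even dimension has the splitting property if and only if no three of its semi-axes are equal.
\end{cor}

\subsection{Dimension four}

For analytic domains of $\R^4$, symmetry is the only obstruction.

\begin{teo}\label{four}
Let $\Om\subset\R^4$ have connected real-analytic boundary. Then $\Om$ has the splitting property if and only if there is no line such that $\Om$ is invariant under all the rotations fixing it pointwise.
\end{teo}

\subsection{Domains with few multiple eigenvalues}

Isolated degeneracies always split, whatever the boundary. Let $\la_j$ be the eigenvalues of $\Om$, repeated according to multiplicity.

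\begin{teo}\label{dens}
Let $N$ be even. If $\Om$ does not have the splitting property, then
\[
\liminf_{\Lambda\to\infty}\Lambda^{-N/2}\,\#\{j:\ \la_j\le\Lambda,\ m(\la_j)\ge2\}>0 .
\]
If $\Om$ has only finitely many multiple eigenvalues, every $P\in\Om$ is a splitting point.
\end{teo}

\subsection{Persistent multiple eigenvalues and the Green function}

Let $\HH_\ell$ be the space of spherical harmonics of degree $\ell$. Expanding the regular part of the Green function of $-\Delta-z$ at $(P,P)$ gives linear maps $H_{k\ell}(z):\HH_\ell\to\HH_k$, defined in \eqref{defH}. The key result is the following.

\begin{teo}\label{struct}
Let $N$ be even and assume that $P$ is not a splitting point. Then there is $\ell\ge1$ with the following property. For every real $z\notin\Sigma$ there are $\mu\in\R$ and a two-dimensional space $V\subset\HH_\ell$ such that
\begin{equation}\label{eqstruct}
H_{\ell\ell}(z)Y=\mu Y,\qquad H_{k\ell}(z)Y=0\quad\text{for }k<\ell,\qquad\text{for all }Y\in V .
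\end{equation}
\end{teo}

The hypothesis may concern a single eigenvalue, while the conclusion holds at all energies. Letting $z\to-\infty$ localizes \eqref{eqstruct} at the boundary point nearest to $P$, and this is how the curvatures appear.

We write the eigenvalue problem as a multipole determinant, as Berry did for the Sinai billiard \cite{Be}. In even dimension it depends on $\e$ and $\log\e$. Treating logarithmic terms as separate small variables is an established device for small holes \cite{La,ABLM}. Here we instead give $\log\e$ complex values as large as an arbitrary negative power of $\e$. The hole then resonates in one angular momentum at a time, and the multiple eigenvalue can be followed away from $\la$. We conclude with a Liouville argument, similar in spirit to that of Motzkin and Taussky \cite{MT} for matrix pencils.

\begin{rem}
The problem of \cite{AGL} is not solved completely here. In odd dimension there is no logarithm and our method does not apply. For even $N\ge6$ we do not classify the domains with a repeated principal curvature at every point. Our criteria also leave out the cube for $N\ge4$.
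\end{rem}

Section \ref{s2} introduces the determinant, and Section \ref{s3} proves Theorem \ref{struct}. Section \ref{s4} contains capacity estimates. Theorems \ref{main} and \ref{point} are proved in Section \ref{s5}, Theorem \ref{four} in Section \ref{s6}, and Theorem \ref{dens} in Section \ref{s7}.

\section{Preliminaries and known facts}\label{s2}

\subsection{Dependence on the hole}

The hole can be moved by diffeomorphisms that are supported in $\Om$ and analytic in $(P,\e)$. Analytic perturbation theory \cite[Chapter VII]{Ka} therefore gives two facts. Locally in $(P,\e)$, an isolated group of eigenvalues consists of the roots of a polynomial with real-analytic coefficients. Along a real-analytic curve of parameters, the eigenvalues can be labelled as real-analytic functions on the whole curve.

\begin{prop}\label{dich}
If $P$ is not a splitting point, there is a strictly increasing function $\la(\e)$ which is a multiple eigenvalue of $\Om_\e(P)$ for every $\e\in(0,d(P))$. If some $\Om_\e(P)$ has simple spectrum, then $\Om$ has the splitting property and almost every point is a splitting point.
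\end{prop}

\begin{proof}
If multiple eigenvalues occur at uncountably many points of an analytic curve, two branches coincide identically. We apply this to $\e\mapsto(P,\e)$. Hadamard's formula and unique continuation give $\la'(\e)=\int_{\partial B(P,\e)}|\partial_r u|^2>0$, and the first claim follows.

The set of parameters is open and connected. So any open subset can be joined by an analytic curve to the given parameter with simple spectrum, and hence it contains a parameter with simple spectrum. Thus no local discriminant vanishes identically. The parameters with a multiple eigenvalue therefore lie in the zero sets of countably many nonzero analytic functions $f(P,\e)$, each defined on a connected product set. For each of them, $f(\cdot,\e)\equiv0$ only for countably many $\e$, and $f(P,\cdot)\equiv0$ only for a null set of $P$.
\end{proof}

\subsection{The regular part of the Green function}

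From now on $N$ is even, $P=0$, $d=d(P)$ and $x=r\theta$ with $|\theta|=1$. The numbers $\nu_\ell=\ell+N/2-1$ are integers. We write $\nu$ for $\nu_\ell$, and set $N_\ell=\max\{2\nu_\ell,1\}$.

The regular solutions of $(\Delta+z)u=0$ with angular part $Y\in\HH_\ell$ are the multiples of $j_\ell Y$, where
\[
j_\ell(r,z)=N_\ell^{-1/2}r^\ell\phi_\ell(zr^2),\qquad \phi_\ell(w)=\sum_{p\ge0}\frac{\nu!}{p!\,(\nu+p)!}\Big(-\frac w4\Big)^p .
\]
For $|w|\le1$ we have $|\phi_\ell-1|<0.3$. Moreover $\phi_\ell(w)=\prod_k(1-w/w_k)$, where the $w_k>0$ are the squares of the zeros of $J_\nu$. Hence $\phi_\ell^{-2}=\sum e_pw^p$ with $0<e_p\le3$. Integrating $(y_\ell/j_\ell)'=-r^{1-N}j_\ell^{-2}$ gives a second radial solution
\[
y_\ell=j_\ell\big(r^{-2\nu}a_\ell(zr^2)-b_\ell z^\nu\log r\big),\qquad
a_\ell(w)=1+\sum_{p\ge1,\ p\neq\nu}\frac{N_\ell e_p}{2(\nu-p)}w^p,\quad b_\ell=N_\ell e_\nu .
\]
Thus $0<b_\ell\le3N_\ell$, and $|a_\ell(w)-1|\le C|w|$ for $|w|\le\frac12$, uniformly in $\ell$. The fact that $b_\ell\ne0$ is where we use that $N$ is even. We fix $w_0\le\frac12$ such that $|a_\ell-1|\le\frac12$ for $|w|\le w_0$, and set
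\[
\rho(z)=\min\{d/2,\sqrt{w_0/|z|}\},\qquad L(z)=1+|z|+\dist(z,\Sigma\cup\{0\})^{-1}.
\]

For $z\in\C\setminus\Sigma$ and $Y\in\HH_\ell$, let $\Psi_Y$ be the solution of $(\Delta+z)\Psi_Y=0$ in $\Om\setminus\{0\}$, with Dirichlet condition on $\partial\Om$, such that $\Psi_Y-y_\ell Y$ is regular at $0$. We define $H=(H_{k\ell})$ by
\begin{equation}\label{defH}
\Psi_Y=y_\ell Y+\sum_{k\ge0}j_k\,H_{k\ell}(z)Y\qquad\text{in }B(0,d).
\end{equation}
Let $G(z)$ be the Dirichlet resolvent of $\Om$. The single layer operator
\[
\mathcal S_r(z)f=G(z)\big(r^{1-N}f\,dS_{\partial B(0,r)}\big)\big|_{\partial B(0,r)}
\]
on $L^2(\mathbb S^{N-1})$ has blocks
\begin{equation}\label{layer}
(\mathcal S_r)_{k\ell}=j_\ell(r)y_\ell(r)\delta_{k\ell}+j_k(r)H_{k\ell}\,j_\ell(r).
\end{equation}
Indeed, the potential of $Y$ is $j_\ell(r)\Psi_Y$ outside the ball, and $j_\ell(r)(\Psi_Y-y_\ell Y)+y_\ell(r)j_\ell Y$ inside. It follows that $H$ is symmetric, meromorphic in $z$, and real for real $z$. The norm of $G(z):H^{-1}\to H^1_0$ is at most $1+|z|/\dist(z,\Sigma)$. Taking $r=\rho(z)$ and using the trace inequality, we get
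\begin{equation}\label{bound}
\|H_{k\ell}(z)\|\le CL(z)^M\,(2/\rho(z))^{k+\ell},
\end{equation}
with $C,M$ independent of $k,\ell,z$. Near $\la\in\Sigma$ we have
\begin{equation}\label{pole}
H(z)=H^\la(z)+\frac{UU^T}{\la-z},
\end{equation}
where $H^\la$ is holomorphic and $U=(U_k)$ is defined on $E(\la)$ by $u=\sum_kj_k(r,\la)U_ku$. Cauchy's formula gives bounds of the type \eqref{bound} for $H^\la$ and $UU^T$.

\subsection{Negative energies}

Let $z=-\tau^2$ with $\tau>0$. The radial solution that decays at infinity is a multiple of $r^{-\nu_0}K_\nu(\tau r)$. By scaling, it can be normalized as
\[
\tilde y_\ell=y_\ell+\gamma_\ell j_\ell,\qquad \gamma_\ell=z^\nu(\mathrm{const}-b_\ell\log\tau).
\]
Fix a smooth function $\chi$ with $\chi=0$ for $r\le d/4$ and $\chi=1$ for $r\ge d/2$. For a finite sum $\Phi$ of functions $\tilde y_\ell Y$, let $V_\Phi$ be the minimizer of $\int_{\R^N}|\nabla w|^2+\tau^2w^2$ among $w\in\chi\Phi+H^1_0(\Om)$. We set
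\[
\Ca(\Phi,\Phi')=\int_{\R^N}\nabla V_\Phi\cdot\nabla V_{\Phi'}+\tau^2V_\Phi V_{\Phi'} .
\]
This is the analogue of the $u$-capacity of \cite{AFHL}, with the complement of $\Om$ in place of the hole. For $\Phi=\tilde y_\ell Y$ we have $\Phi-V_\Phi=\Psi_Y$. Replacing $V_{\Phi'}$ by $\chi\Phi'$ and using Green's formula, we find
\begin{equation}\label{capH}
\Ca(\tilde y_\ell Y,\tilde y_kY')=\gamma_\ell\langle Y,Y'\rangle_{L^2}-\langle H_{k\ell}Y,Y'\rangle_{L^2}.
\end{equation}
Taking $\chi\Phi$ as a competitor, we obtain for fixed $k,\ell$
\begin{equation}\label{decay}
H_{k\ell}(-\tau^2)=\gamma_\ell\delta_{k\ell}+O(e^{-\tau d/4})\qquad\text{as }\tau\to\infty .
\end{equation}

\subsection{The determinant}

On the complex manifold $\mathcal X=\{(z,\e,\zeta)\in\C^3:\ 0<|\e|<\rho(z)/4\}$ we define
\[
\mathcal K_{k\ell}=A_\ell\delta_{k\ell}+\e^{\nu_k+\nu_\ell}H_{k\ell}(z),\qquad A_\ell=a_\ell(z\e^2)-\zeta\,b_\ell\,(z\e^2)^{\nu_\ell}.
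\]
By \eqref{bound}, $\operatorname{diag}(a_\ell)^{-1}\mathcal K$ differs from the identity by a trace class operator. By \eqref{pole}, its Fredholm determinant has poles of order at most $m(\la)$ along $z=\la\in\Sigma$. We multiply it by an entire function of $z$ whose zeros are exactly the $\la\in\Sigma$, with order $m(\la)$. The result is a holomorphic function $D(z,\e,\zeta)$ on $\mathcal X$.

\begin{lemma}\label{crit}
If $z\notin\Sigma$ is a multiple eigenvalue of $\Om_\e(P)$ and $\e<\rho(z)/4$, then $z$ is a multiple zero of $D(\cdot,\e,\log\e)$.
\end{lemma}

\begin{proof}
An eigenfunction $u$, extended by zero, is the single layer potential of $-\partial_ru$. So $u\mapsto\partial_ru$ maps the eigenspace injectively into $\ker\mathcal S_\e(z)$. By \eqref{layer}, $\mathcal S_\e=J\mathcal K(z,\e,\log\e)J$, where $J=\operatorname{diag}(\e^{-\nu_\ell}j_\ell(\e))$ is bounded and injective. Hence $\dim\ker\mathcal K\ge2$, and the determinant vanishes at least to second order.
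\end{proof}

We shall often eliminate a set $I$ of indices by a Schur complement. Put $T_k=\e^{2\nu_k}/A_k$. If $CL^M\sum_{k\in I}|T_k|(2/\rho)^{2k}\le\frac12$, then by \eqref{bound} the block $\mathcal K_{II}$ is invertible, and
\begin{equation}\label{neumann}
\big(\e^{\nu_k+\nu_{k'}}(\mathcal K_{II}^{-1})_{kk'}\big)_{k,k'\in I}=T-THT+THTHT-\cdots,
\end{equation}
where $T=\operatorname{diag}(T_k)$ and all indices run in $I$.

\section{Persistent multiple eigenvalues}\label{s3}

In this section we prove Theorem \ref{struct}. For fixed $\ell$, the constants in $O(\cdot)$ are bounded by $CL(z)^M$, where $C$ and $M$ may depend on $\ell$. Set
\[
R_0=0,\qquad R_\ell=|\e|^{1-2\nu_\ell}\quad(\ell\ge1).
\]
Comparing the two terms of $A_k$, we see that
\begin{equation}\label{T}
\begin{aligned}
T_k&=-\frac{1+O(\e)}{\zeta\,b_kz^{\nu_k}}&&\text{for }k<\ell,\ \text{ if }|\zeta|\ge R_\ell,\\
T_k&=\e^{2\nu_k}(1+O(\e))&&\text{uniformly for }k>\ell,\ \text{ if }|\zeta|\le R_{\ell+1}.
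\end{aligned}
\end{equation}

\subsection{Location of the zeros}

We call $\{R_\ell\le|\zeta|\le R_{\ell+1}\}$ the $\ell$-th zone. In it we use the variable
\begin{equation}\label{deft}
t=-\e^{-2\nu}A_\ell=b_\ell z^\nu\zeta-\e^{-2\nu}a_\ell(z\e^2).
\end{equation}

\begin{lemma}\label{zone}
There are $C,M$, depending on $\ell$, such that the following holds for $z\notin\Sigma\cup\{0\}$ and $0<|\e|<\e_\ell(z):=(CL(z))^{-M}$. The function $D(z,\e,\cdot)$ has exactly $\dim\HH_\ell$ zeros in the $\ell$-th zone, and none on its boundary. They satisfy $|t|\le\|H_{\ell\ell}\|+1$ and they are the zeros of $\det(H_{\ell\ell}+\mathcal W-t)$, where $\mathcal W=O(\e)$ is holomorphic. If $\ell\ge1$, then for $|t|\le\|H_{\ell\ell}\|+2$
\begin{equation}\label{W}
\mathcal W=\e^{2\nu}W(z)+O(\e^{2\nu+1}),\qquad W(z)=\sum_{k<\ell}\frac{b_\ell}{b_k}\,z^{\ell-k}H_{\ell k}(z)H_{k\ell}(z).
\end{equation}
\end{lemma}

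\begin{proof}
By \eqref{T} we can eliminate all $k\ne\ell$ throughout the zone. Up to a nonvanishing factor, $D$ becomes $\det(H_{\ell\ell}+\mathcal W-t)$ with $\mathcal W=-H(T-THT+\cdots)H=O(\e)$. For small $\e$ we have $\|\mathcal W\|\le1$, and the disc $|t|\le\|H_{\ell\ell}\|+2$ lies in the interior of the zone. Rouch\'e's theorem gives the number of zeros. If $\ell\ge1$, then on this disc $\zeta b_\ell z^\nu=\e^{-2\nu}(1+O(\e))$, and \eqref{W} follows from \eqref{T}.
\end{proof}

Next we take $\la>0$, with $m(\la)=0$ if $\la\notin\Sigma$. We fix $r>0$ such that the disc $|z-\la|\le2r$ contains no other point of $\Sigma\cup\{0\}$.

\begin{lemma}\label{disc}
In each of the following cases, $D(\cdot,\e,\zeta)$ has exactly $m(\la)$ zeros in $|z-\la|<r$ and none on $|z-\la|=r$.
\begin{itemize}
\item[(i)] $(\e,\zeta)\in\mathcal R:=\{|\zeta|>R_*,\ 0<|\e|<1/|\zeta|\}$, where $R_*$ is a large constant.
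\item[(ii)] $\ell$ is fixed, $\e$ is small and $|\zeta|=R_{\ell+1}$.
\end{itemize}
In case (ii), for each zero $z$, the distance from $-\zeta(z-\la)$ to the spectrum of
\[
B_\ell=\sum_{k\le\ell}b_k^{-1}\la^{-\nu_k}\,U_k^TU_k
\]
tends to zero as $\e\to0$, uniformly in $\zeta$.
\end{lemma}

\begin{proof}
In case (i), $T_k=\e^{2\nu_k}(1+O(\e))$ if $\nu_k\ge1$, and $T_k=O(1/\zeta)$ if $\nu_k=0$. In case (ii) we use \eqref{T}, noting that the circle belongs to two zones. In both cases \eqref{neumann} applies to $H^\la$, with all the indices. By \eqref{pole}, $D$ is a nonvanishing function times
\[
\det(z-\la-\mathcal M),\qquad \mathcal M=U^T(T-TH^\la T+\cdots)U,
\]
and $\mathcal M$ is small. Rouch\'e's theorem gives the count. In case (ii) we have $|\e|^{2\nu_{\ell+1}}=|\e/\zeta|$, so $-\zeta\mathcal M=B_\ell+O(|\e|+|z-\la|)$, with $B_\ell$ symmetric. The last claim follows.
\end{proof}

\subsection{The multiple part of the determinant}

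Let $\mathcal Z$ be the part of the zero divisor of $D$ formed by the irreducible components of multiplicity at least two, counted with their multiplicities. On each polydisc $\{\text{disc}\}\times\{\text{disc}\}\times\C$ in $\mathcal X$, it is the divisor of a holomorphic function $Q$ dividing $D$, because the second Cousin problem is solvable there \cite[Section 5.5]{Ho}. The zeros of $Q$ on a complex line do not depend on the choice of $Q$, and each of them has order at least two.

Assume from now on that $P$ is not a splitting point. Let $\la(\e)$ be given by Proposition \ref{dich}, and let $\la_*>0$ be its limit as $\e\to0$.

\begin{lemma}\label{log}
Take $\la=\la_*$ in Lemma \ref{disc}. For every $(\e,\zeta)\in\mathcal R$, the function $Q(\cdot,\e,\zeta)$ has a zero in $|z-\la_*|<r$.
\end{lemma}

\begin{proof}
For small $\e>0$ we have $\la(\e)\notin\Sigma$, by strict monotonicity. Lemmas \ref{crit} and \ref{disc} then give $m(\la_*)\ge2$. Let $f(\e,\zeta)=\prod_{i<j}(z_i-z_j)^2$ be the discriminant of the zeros of $D$ in the disc. It is bounded and holomorphic on $\mathcal R$, and $f(\e,\log\e)=0$ for small $\e>0$.

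By Cauchy's estimates, $f=\sum_{p\ge0}f_p(\zeta)\e^p$ with $|f_p(\zeta)|\le C|\zeta|^p$ for $|\zeta|>R_*$. Suppose that $f_p$ is the first coefficient not identically zero. It is meromorphic at infinity, so $|f_p(\log\e)|\ge|\log\e|^{-q}$ for some $q$ and all small $\e$. The remaining terms of the series add up to $O(|\e\log\e|^{p+1})$. This contradicts $f(\e,\log\e)=0$, and so $f\equiv0$.

On an open set where the number of distinct zeros is maximal, a multiple zero is then a holomorphic function of $(\e,\zeta)$. Its graph lies in $\mathcal Z$. The number of zeros of $Q$ in the disc is constant on the connected set $\mathcal R$, and the lemma follows.
\end{proof}

The set $\{z\notin\Sigma\cup\{0\},\ 0<|\e|<\e_\ell(z)\}$ is connected. Hence, by Lemma \ref{zone}, the number $n_\ell$ of zeros of $Q(z,\e,\cdot)$ in the $\ell$-th zone is constant. Since $\dim\HH_0=1$, we have $n_0=0$. Let $S_\ell(z,\e)$ be the sum of the values of $t$ at these zeros. It is holomorphic and satisfies
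\begin{equation}\label{Sbound}
|S_\ell(z,\e)|\le n_\ell(\|H_{\ell\ell}(z)\|+1).
\end{equation}
So it extends holomorphically to $\e=0$.

The next identity, a form of Weil reciprocity, links the two ways of counting zeros.

\begin{lemma}\label{recip}
Assume that $n_k=0$ for $k<\ell$. Let $\la$ and $r$ be as in Lemma \ref{disc}, and let $F$ be holomorphic in $|z-\la|<2r$. For small $\e$,
\begin{equation}\label{eqrecip}
\oint_{|z-\la|=r}\frac{S_\ell(z,\e)}{b_\ell z^\nu}\,F'(z)\,dz=\oint_{|\zeta|=R_{\ell+1}}\sum_iF(z_i(\zeta))\,d\zeta ,
\end{equation}
where the $z_i(\zeta)$ are the zeros of $Q(\cdot,\e,\zeta)$ in $|z-\la|<r$.
\end{lemma}

\begin{proof}
The function $Q$ does not vanish on the torus $|z-\la|=r$, $|\zeta|=R_{\ell+1}$. There $\partial_z(Q_\zeta/Q)=\partial_\zeta(Q_z/Q)$, and two integrations by parts give
\[
\oint\!\!\oint\zeta F'(z)\frac{Q_\zeta}{Q}\,d\zeta\,dz=\oint\!\!\oint F(z)\frac{Q_z}{Q}\,dz\,d\zeta .
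\]
We evaluate the inner integrals by residues. On the left, all the zeros lie in the $\ell$-th zone. By \eqref{deft}, their sum is $\big(S_\ell+n_\ell\e^{-2\nu}a_\ell(z\e^2)\big)/(b_\ell z^\nu)$. The term containing $a_\ell$ is holomorphic in the disc and does not contribute.
\end{proof}

\subsection{Proof of Theorem \ref{struct}}

\noindent\textbf{Step 1: some $n_\ell$ is positive.}
Suppose that all $n_\ell$ vanish, and take $\la=\la_*$. An eigenfunction with $U_ku=0$ for all $k$ vanishes near $P$, hence identically. So $B_\ell$ is positive definite for some $\ell$.

For small $\e$, $Q$ has no zero with $|z-\la|=r$ and $|\zeta|\le R_{\ell+1}$. So its number of zeros in $|z-\la|<r$ is constant for $|\zeta|\le R_{\ell+1}$, and it is positive by Lemma \ref{log}. By Lemma \ref{disc}(ii), $\operatorname{Re}\big(\zeta\sum_i(z_i(\zeta)-\la)\big)<0$ on $|\zeta|=R_{\ell+1}$. Hence the right-hand side of \eqref{eqrecip} with $F=z-\la$ is not zero. The left-hand side vanishes, a contradiction.

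From now on $\ell\ge1$ is the least index with $n_\ell>0$. Let $\Theta(z)$ be the coefficient of $\e^{2\nu}$ in the Taylor series of $S_\ell(z,\e)$. It is holomorphic in $\C\setminus(\Sigma\cup\{0\})$. By \eqref{Sbound} and Cauchy's estimate,
\begin{equation}\label{growth}
|\Theta(z)|\le CL(z)^M .
\end{equation}

\medskip\noindent\textbf{Step 2: $\Theta$ on the real axis.}
Let $z\notin\Sigma\cup\{0\}$ be real, so that $H_{\ell\ell}$ and $W$ are real symmetric. Consider the pairs $(\mu,\omega)$, where $\mu$ is an eigenvalue of $H_{\ell\ell}$ and $\omega$ is an eigenvalue of the compression of $W$ to $\ker(H_{\ell\ell}-\mu)$. Counted with multiplicity, there are $\dim\HH_\ell$ of them. By \eqref{W} and first order perturbation theory, the zeros of $D$ in the zone are
\[
t=\mu+\e^{2\nu}\omega+o(\e^{2\nu}),
\]
one for each pair. Along a suitable sequence $\e\to0$, the zeros of $Q$ correspond to a fixed list of pairs $(\mu_i,\omega_i)$, $i=1,\dots,n_\ell$. Each pair in this list occurs at least twice. Since $S_\ell$ is holomorphic in $\e$, we get
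\begin{equation}\label{real}
S_\ell(z,0)=\sum_i\mu_i,\qquad\Theta(z)=\sum_i\omega_i .
\end{equation}
For $z>0$ we have $W\ge0$, so $\Theta(z)\ge0$. The matrix $W$ contains only off-diagonal blocks of $H$. So, by \eqref{decay}, $\Theta(-\tau^2)$ decays exponentially as $\tau\to\infty$.

\medskip\noindent\textbf{Step 3: $\Theta\equiv0$.}
Let $\la$ be any point of $\Sigma$. We apply Lemma \ref{recip} with $F(\la)=0$ and $F'(z)=b_\ell z^\nu(z-\la)^p$, where $p\ge1$. By Lemma \ref{disc}(ii), $F(z_i(\zeta))=O(R_{\ell+1}^{-2})$. So the right-hand side of \eqref{eqrecip} is $O(R_{\ell+1}^{-1})=O(\e^{2\nu+1})$. Taking the coefficient of $\e^{2\nu}$ gives
\[
\oint_{|z-\la|=r}(z-\la)^p\,\Theta(z)\,dz=0\qquad\text{for all }p\ge1.
\]
Hence $\Theta$ has at most a simple pole at $\la$. It is nonnegative on both sides of $\la$, so it has no pole there. By \eqref{growth}, $z^M\Theta(z)$ is entire for a suitable integer $M$.

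The domain $\Om$ has at most $C\Lambda^{N/2}$ eigenvalues below $\Lambda$. So there is a sequence of circles $|z|=\Lambda_j\to\infty$ on which $L(z)\le C\Lambda_j^N$. By \eqref{growth}, $z^M\Theta$ is a polynomial. It decays exponentially on the negative axis, and therefore $\Theta\equiv0$.

\medskip\noindent\textbf{Step 4: conclusion.}
For $z>0$, $z\notin\Sigma$, all the $\omega_i$ in \eqref{real} vanish. So the quadratic form of $W$ vanishes on a two-dimensional subspace of an eigenspace of $H_{\ell\ell}$. By the form of $W$ in \eqref{W}, this is \eqref{eqstruct}.

Property \eqref{eqstruct} says that there is a root $\mu$ of the monic polynomial $\det(\mu-H_{\ell\ell})$ at which the matrix $(H_{\ell\ell}-\mu,H_{0\ell},\dots,H_{\ell-1,\ell})$ has a kernel of dimension at least two. Eliminating $\mu$, this is a system of polynomial equations in the entries of the blocks. By analytic continuation it holds for all $z\notin\Sigma$. For real $z$, the number $\mu$ is real and the kernel has a real basis. \qed

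\section{Estimates on the capacitary potential}\label{s4}

Let $n=N-1$ and $x=(x',x_N)$. In this section $P=0$ has a unique nearest boundary point $x_0=(0,d)$. Near $x_0$ we have $\Om=\{x_N<\varphi(x')\}$, where $\varphi\in C^2$ and
\[
\varphi(x')=d-\tfrac12\sum_i\kappa_ix_i^2+o(|x'|^2),\qquad d\kappa_i<1 .
\]
If $\varphi\in C^4$, we denote the cubic term of its Taylor expansion by $\frac12\mathcal C(x')$. We set
\[
X=\sqrt\tau\,x',\qquad v_i=\frac{d}{2(1-d\kappa_i)},\qquad \Gamma(x)=\frac{r^{-\nu_0}K_{\nu_0}(\tau r)}{d^{-\nu_0}K_{\nu_0}(\tau d)} .
\]
We write $\E$ for the mean with respect to the centred Gaussian measure on $\R^n$ with independent coordinates $X_i$ of variance $v_i$.

We identify $Y\in\HH_\ell$ with a homogeneous harmonic polynomial. Hobson's formula gives
\begin{equation}\label{hobson}
(-\tau)^{-\ell}Y(\partial)\Gamma=\frac{r^{-\nu_0}K_{\nu_\ell}(\tau r)}{d^{-\nu_0}K_{\nu_0}(\tau d)}\,Y(\theta).
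\end{equation}
Also $\Delta\Gamma=\tau^2\Gamma$ for $r>0$. So for a polynomial $q$ of degree at most $\ell$, $q(\partial)\Gamma$ is a sum of functions $\tilde y_kY_k$ with $k\le\ell$.

Consider a family $\Phi=q_\tau(\partial)\Gamma$, where $q_\tau$ has bounded degree and coefficients of polynomial growth in $\tau$. We call it \emph{admissible} if, in a fixed neighbourhood of $x_0$,
\begin{equation}\label{adm}
\Phi=e^{-\tau(r-d)}\sum_\beta c_\beta(r,x_N,\tau)X^\beta ,
\end{equation}
where the sum is finite and $c_\beta(\cdot,\tau)=c_\beta^\infty+O(1/\tau)$ in $C^\infty$ near $(d,d)$. Its \emph{profile} is the polynomial $\sum c_\beta^\infty(d,d)X^\beta$.

By the expansion of $K_\nu$ at infinity, $\Gamma$ is admissible with profile $1$. We have
\[
\tau^{-1/2}\partial_ie^{-\tau r}=-\frac{X_i}{r}e^{-\tau r}\quad(i\le n),\qquad
(\partial_N+\tau)e^{-\tau r}=\frac{|X|^2}{r(r+x_N)}e^{-\tau r}.
\]
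It follows by induction that
\begin{equation}\label{test}
\Phi^{\beta,a}=\tau^{-|\beta|/2}\partial_{x'}^\beta(\partial_N+\tau)^a\Gamma
\end{equation}
is admissible. Its profile has the parity of $|\beta|$ and highest part $(-X/d)^\beta(|X|^2/2d^2)^a$.

\begin{lemma}\label{cap}
There is $c_\tau>0$ such that, for admissible families $\Phi,\Phi'$ with profiles $p,p'$,
\[
c_\tau\Ca(\Phi,\Phi')=\E[pp']+o(1)\qquad\text{as }\tau\to\infty.
\]
If $\varphi\in C^4$, then $c_\tau\Ca(\Phi,\Phi')=\E[pp'(1-\tau^{-1/2}\mathcal C)]+O(1/\tau)$.
\end{lemma}

\begin{proof}
By polarization we may take $\Phi'=\Phi$. Fix a small $\delta>0$ and put
\[
I_\tau=2\tau\int_{|x'|<\delta}\Phi(x',\varphi(x'))^2\,dx'.
\]
We claim that
\begin{equation}\label{claim}
I_\tau\le\Ca(\Phi,\Phi)\le I_\tau+O(\tau^{-n/2}).
\end{equation}
The lower bound follows by applying $\int_\R(f'^2+\tau^2f^2)\ge2\tau f(s)^2$ to $V_\Phi$ on each vertical line, with $s=\varphi(x')$.

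For the upper bound, let $\sigma=x_N-\varphi(x')$. Choose a Lipschitz function $\eta\ge\dist(\cdot,\R^N\setminus\Om)$ that vanishes outside $\Om$ and equals $\max\{-\sigma,0\}$ in the box $\{|x'|,|\sigma|<\delta\}$. We use the competitor $w=\chi e^{-2\tau\eta}\Phi$.

The function $\psi=r-d+2\eta$ is at least $\eta$ and vanishes only at $x_0$. So the energy of $w$ outside the box is exponentially small. In the box, since $d\kappa_i<1$, we have $\psi\ge c(|x'|^2+|\sigma|)$ and
\[
\psi=\psi|_{\sigma=0}+|\sigma|+O(|\sigma||x'|^2),\qquad|\partial_N\psi|=1+O(|x'|^2),\qquad\nabla_{x'}\psi=O(|x'|).
\]
By \eqref{adm} it follows that
\[
|\nabla w|^2+\tau^2w^2=2\tau^2\Phi(x',\varphi(x'))^2e^{-2\tau|\sigma|}+O\big(\tau e^{-c'(|X|^2+\tau|\sigma|)}\big).
\]
Integrating gives \eqref{claim}.

On the graph, the sum in \eqref{adm} equals $p(X)+O\big((1+|X|)^M/\tau\big)$, and
\[
2\tau(r-d)=\sum_i\frac{X_i^2}{2v_i}+\tau\,o(|x'|^2).
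\]
If $\varphi\in C^4$, the last term is $\tau^{-1/2}\mathcal C(X)+O(|X|^4/\tau)$. Changing variables from $x'$ to $X$ in $I_\tau$ proves both formulas, with $c_\tau$ a constant multiple of $\tau^{n/2-1}$.
\end{proof}

We also recall a property of Hermite polynomials. For a polynomial $F$, let $F_{[j]}$ be the highest part of its component in the span of the Hermite polynomials of degree $j$. Write $vX=(v_1X_1,\dots,v_nX_n)$. If $F$ is $\E$-orthogonal to all polynomials of degree less than $j$, then
\begin{equation}\label{herm}
\E[FX^\beta]=\partial^\beta\big(F_{[j]}(vX)\big)\qquad\text{for }|\beta|=j .
\end{equation}

\section{The simplicity of the spectrum}\label{s5}

We keep the setting of Section \ref{s4} and assume that $P$ is not a splitting point. Let $\ell$ and $V=V_\tau$ be given by Theorem \ref{struct} for $z=-\tau^2$.

On $\HH_\ell$, the product $Y'(\partial)Y$ is a multiple of the $L^2$ product. Hence \eqref{capH} and \eqref{hobson} show that, for $Y\in V_\tau$ and $\deg q\le\ell$,
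\begin{equation}\label{restate}
\Ca\big(Y(\partial)\Gamma,\,q(\partial)\Gamma\big)=\mu'_\tau\,\big(q(\partial)Y\big)(0),
\end{equation}
where $\mu_\tau'$ does not depend on $Y$ or $q$.

Every $Y\in\HH_\ell$ can be written uniquely as $\sum_{j\le\ell}h_j(x')C_j(x_N,|x'|^2)$. Here $h_j$ is a homogeneous harmonic polynomial of degree $j$ in $n$ variables, and $C_j$ is a fixed homogeneous Gegenbauer polynomial of degree $\ell-j$ in $x$, with $C_j(1,0)=1$. In particular $C_\ell=1$, $C_{\ell-1}=x_N$, and $C_{\ell-2}$ is even in $x_N$. For a harmonic polynomial $h=\sum_{j\le\ell}h_j$ we set
\[
Y^h_\tau=\sum_j(d\sqrt\tau)^jh_jC_j,\qquad\Phi^h=(-\tau)^{-\ell}Y^h_\tau(\partial)\Gamma .
\]
By \eqref{hobson}, $\Phi^h$ is admissible with profile $h$. Let $\mathcal V_\tau=\{h:\ Y_\tau^h\in V_\tau\}$. For $h\in\mathcal V_\tau$, \eqref{restate} reads
\begin{equation}\label{master}
c_\tau\Ca(\Phi^h,\Phi^{\beta,a})=
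\begin{cases}
0&\text{if }|\beta|+a<\ell,\\
\mu_\tau\,\tau^{-|\beta|/2}\partial_{x'}^\beta\partial_N^aY^h_\tau&\text{if }|\beta|+a=\ell,
\end{cases}
\end{equation}
for some number $\mu_\tau$. Along a sequence $\tau\to\infty$, the spaces $\mathcal V_\tau$ converge to a two-dimensional space $\mathcal V$.

\begin{lemma}\label{limit}
Every $h\in\mathcal V$ is $\E$-orthogonal to the polynomials of degree less than $\ell$. In particular $h\mapsto h_\ell$ is injective on $\mathcal V$. Moreover $(-d^2)^\ell\mu_\tau$ converges to a number $\Lambda$, and
\begin{equation}\label{eig}
h_\ell(vX)=\Lambda\,h_\ell(X)\qquad\text{for all }h\in\mathcal V .
\end{equation}
\end{lemma}

\begin{proof}
The profiles of $\Phi^{\beta,0}$, $|\beta|<\ell$, span the polynomials of degree less than $\ell$. So the first claim follows from \eqref{master} and Lemma \ref{cap}.

Now take $|\beta|=\ell$, $a=0$, and elements of $\mathcal V_\tau$ converging to $h$. By \eqref{herm}, the left-hand side of \eqref{master} tends to $(-d)^{-\ell}\partial^\beta\big(h_\ell(vX)\big)$. The right-hand side is $\mu_\tau\big(d^\ell\partial^\beta h_\ell+o(1)\big)$. Choosing first $h\neq0$ and $\beta$ with $\partial^\beta h_\ell\ne0$, we see that $\mu_\tau$ converges. Then \eqref{eig} follows.
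\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
By \eqref{nonres}, the numbers $v^\alpha$ with $|\alpha|=\ell$ are pairwise distinct. So the homogeneous solutions of \eqref{eig} of degree $\ell$ are multiples of a single monomial. If $P$ were not a splitting point, Lemma \ref{limit} would give a two-dimensional space of solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x_0$ be the given point, and let $P$ lie on the inner normal at distance $d$. For small $d$, $x_0$ is the unique nearest point and $d\kappa_i<1$.

The two sides of \eqref{nonres} are different polynomials in $d$. Indeed, the $\kappa_i$ are distinct, so equality of the polynomials would force $\alpha_i=\beta_i$ whenever $\kappa_i\ne0$. At most one $\kappa_i$ vanishes, and $|\alpha|=|\beta|$, so $\alpha=\beta$. Hence \eqref{nonres} holds for all but countably many $d$. We conclude by Theorem \ref{point} and Proposition \ref{dich}.
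\end{proof}

\begin{proof}[Proof of Corollary \ref{ell}]
Three equal semi-axes give the rotational obstruction described in the Introduction. Otherwise, write the ellipsoid as $\langle Ax,x\rangle<1$ with $A$ diagonal, and take a boundary point $x$ with no zero coordinate. Its principal curvatures are proportional to the eigenvalues of the compression of $A$ to $(Ax)^\perp$. These are the double eigenvalues of $A$, each taken once, and one number strictly between each two consecutive distinct eigenvalues of $A$. So they are pairwise distinct, and Theorem \ref{main} applies.
\end{proof}

\section{The four-dimensional case}\label{s6}

The next term in \eqref{master} gives a condition on the derivatives of the curvatures.

\begin{lemma}\label{cubic}
Let $N=4$ and assume that $\Om$ has no splitting point. Let $\partial\Om$ be smooth near $x_0$, with $\kappa_1=\kappa_2\ne\kappa_3$ in a neighbourhood of $x_0$. Then $\kappa_1$ and $\kappa_3$ have zero derivative at $x_0$ along the principal plane of $\kappa_1$.
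\end{lemma}

\begin{proof}
Take $P$ on the inner normal, close to $x_0$. Up to a constant factor, the third derivatives of $\varphi$ at $0$ are the components of $\nabla II$, which is totally symmetric. For $i,j,k\in\{1,2\}$ we have $\nabla_kII_{ij}=\delta_{ij}\partial_k\kappa_1$. Symmetry forces $\partial_k\kappa_1=0$. Also $\nabla_kII_{33}=\partial_k\kappa_3$. After a rotation in the $(x_1,x_2)$ plane, the part of $\mathcal C$ that is even in $X_3$ is therefore $aX_1X_3^2$. We must show that $a=0$.

Since $v_1=v_2\ne v_3$, all the monomials of a solution of \eqref{eig} have the same degree $e$ in $X_3$. The polynomials $h_\ell$ are harmonic, so $e\in\{0,1\}$. They form a two-dimensional space. Hence, after complexification, this space contains
\[
h=X_3^eZ^k,\qquad Z=X_1+iX_2,\quad k=\ell-e\ge1,
\]
and $\Lambda=v_1^kv_3^e$. This polynomial is orthogonal to those of lower degree, so it belongs to $\mathcal V\otimes\C$.

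Choose $h^\tau\in\mathcal V_\tau\otimes\C$ converging to $h$. Let $h^{\tau,-}$ be its part with parity opposite to that of $\ell$. It has degree at most $\ell-1$. Put $F=\mathcal Ch$, and let $g$ be the $\E$-orthogonal projection of $F$ on the polynomials of degree at most $\ell-1$.

We use \eqref{master} and the second formula of Lemma \ref{cap}. First take $a=0$ in \eqref{master} and $|\beta|=\ell-1,\ell-3,\dots$. This gives $\tau^{1/2}h^{\tau,-}\to g$.

Next take the test function $\Phi^{\beta,1}$ with $|\beta|=\ell-1$, and multiply \eqref{master} by $\tau^{1/2}$. The right-hand side is $\mu_\tau\big(d^{\ell-1}\tau^{1/2}\partial^\beta h^\tau_{\ell-1}+O(\tau^{-1/2})\big)$. In the limit we obtain
\[
\frac{(-d)^{1-\ell}}{2d^2}\,\E\big[(g-F)|X|^2X^\beta\big]=(-d^2)^{-\ell}\Lambda\,d^{\ell-1}\,\partial^\beta F_{[\ell-1]} .
\]
By parity, $F-g$ is orthogonal to all polynomials of degree at most $\ell$. So \eqref{herm} turns this into
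\begin{equation}\label{second}
\Delta\big(F_{[\ell+1]}(vX)\big)=2\Lambda F_{[\ell-1]} .
\end{equation}
Separating parities in $X_3$, we see that \eqref{second} also holds for $F=aX_1X_3^2h$.

The Hermite decompositions of the two factors of this $F$ are
\begin{align*}
2X_1Z^k&=\big(Z^{k+1}+\bar ZZ^k-2kv_1Z^{k-1}\big)+2kv_1Z^{k-1},\\
X_3^{2+e}&=\big(X_3^{2+e}-(1+2e)v_3X_3^e\big)+(1+2e)v_3X_3^e .
\end{align*}
Therefore
\begin{align*}
F_{[\ell+1]}&=a\Big(\tfrac{1+2e}2\,v_3X_3^e(Z^{k+1}+\bar ZZ^k)+kv_1X_3^{2+e}Z^{k-1}\Big),\\
F_{[\ell-1]}&=a(1+2e)k\,v_1v_3\,X_3^eZ^{k-1}.
\end{align*}
Now $\Delta(\bar ZZ^k)=4kZ^{k-1}$ and $\Delta X_3^{2+e}=2(1+2e)X_3^e$. So \eqref{second} becomes $a(v_1v_3+v_3^2)=av_1v_3$, and $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
We have already seen that solids of revolution about a line do not have the splitting property. Conversely, assume that the property fails. By Proposition \ref{dich} there is no splitting point, and by Theorem \ref{main} two principal curvatures coincide at every boundary point.

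Consider a nonempty open subset of $\partial\Om$ where all the curvatures are positive. If it is totally umbilic, then $\partial\Om$ is a sphere, by analyticity and connectedness. Otherwise it contains an open set where $\kappa_1=\kappa_2=1/R\ne\kappa_3$, with $R>0$. We work locally in this set.

Let $e_1,e_2,e_3$ be principal directions and let $\mathbf n$ be the inner normal. By Lemma \ref{cubic}, $R$ and $\kappa_3$ have zero derivative along $e_1$ and $e_2$. The centre of curvature $\mathbf c=x+R\mathbf n$ satisfies
\[
\partial_1\mathbf c=\partial_2\mathbf c=0,\qquad\partial_3\mathbf c=(1-R\kappa_3)e_3+(\partial_3R)\,\mathbf n\neq0 .
\]
So $\mathbf c$ describes a curve, which we parametrize by arc length $s$. The level surfaces of $s$ are tangent to $e_1,e_2$, and $R$ and $\kappa_3$ are functions of $s$. We get
\[
\mathbf c'\cdot\mathbf n=R',\qquad \mathbf c'\cdot e_3=\pm\sqrt{1-R'^2},\qquad(\mathbf c'\cdot e_3)\,\partial_3s=1-R\kappa_3\ne0 .
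\]
In particular $\partial_3s$ is a function of $s$. Differentiating the first relation along $e_3$ gives
\[
(\mathbf c''\cdot\mathbf n-R'')\,\partial_3s=\kappa_3\,\mathbf c'\cdot e_3 .
\]
So $\mathbf c''\cdot\mathbf n$ is constant on each level surface. On such a surface, $\mathbf n$ covers an open part of the two-sphere $\{|\mathbf n|=1,\ \mathbf n\cdot\mathbf c'=R'\}$. Since $\mathbf c''\perp\mathbf c'$, we conclude that $\mathbf c''=0$.

Thus the centres lie on a line, and the level surfaces are open parts of orbits of the rotations fixing it. The generators of these rotations are tangent to $\partial\Om$ on an open set. By analyticity they are tangent everywhere, and $\Om$ is invariant.
\end{proof}

\section{The multiple eigenvalues of $\Om$}\label{s7}

\begin{proof}[Proof of Theorem \ref{dens}]
Let $P$ not be a splitting point, let $\ell$ be as in Section \ref{s3}, and put $s(z)=S_\ell(z,0)$. By Lemma \ref{zone}, $s(z)$ is a sum of $n_\ell$ eigenvalues of $H_{\ell\ell}(z)$, each of them multiple. So $s$ is regular at $0$. By \eqref{pole}, near $\la\in\Sigma$ it equals $r_\la/(\la-z)$ plus a holomorphic function, where
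\[
0\le r_\la\le\operatorname{tr}U_\ell U_\ell^T\le C\sum_{\la_j=\la}|\nabla^\ell u_j(P)|^2 .
\]
Here $(u_j)$ is an orthonormal basis of eigenfunctions of $\Om$. If $\la$ is simple, then $U_\ell U_\ell^T$ has rank at most one, and $r_\la=0$.

Take a large integer $p>\nu$, and let $z_i=-(i+1)\tau^2$ for $i=0,\dots,p$. We integrate $s(z)/\prod_i(z-z_i)$ over the circles used in Step 3 of Section \ref{s3}. This shows that the divided difference of $s$ at these points is
\[
s[z_0,\dots,z_p]=\sum_{\la\in\Sigma}\frac{r_\la}{\prod_i(\la-z_i)} .
\]
By \eqref{decay}, $s(-\tau^2)=n_\ell\gamma_\ell+O(e^{-\tau d/4})$. The $p$-th derivative of $z^\nu\log(-z)$ is a nonzero multiple of $z^{\nu-p}$. So the left-hand side is asymptotic to a nonzero multiple of $\tau^{2\nu-2p}$. Writing $\mathcal J=\{j:\ m(\la_j)\ge2\}$, we obtain
\begin{equation}\label{lower}
\liminf_{\tau\to\infty}\ \tau^{2p-2\nu}\sum_{j\in\mathcal J}\frac{|\nabla^\ell u_j(P)|^2}{(\la_j+\tau^2)^{p+1}}>0 .
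\end{equation}
This is impossible if $\mathcal J$ is finite, which proves the second statement.

If the splitting property fails, no point is a splitting point. So for some pair $(\ell,p)$, \eqref{lower} holds on a set of positive measure in a compact set $K\subset\Om$. Interior estimates give $\int_K|\nabla^\ell u_j|^2\le C\la_j^\ell$. By Fatou's lemma, for large $\tau$,
\[
\sum_{j\in\mathcal J}\frac{\la_j^\ell}{(\la_j+\tau^2)^{p+1}}\ge c\,\tau^{2\nu-2p}.
\]
Since $\#\{j:\la_j\le\Lambda\}\le C\Lambda^{N/2}$, the terms with $\la_j>A\tau^2$ contribute at most $CA^{\nu-p}\tau^{2\nu-2p}$. We fix $A$ so large that this is less than half of the right-hand side. Each remaining term is at most $\tau^{2\ell-2p-2}$. Hence
\[
\#\{j\in\mathcal J:\ \la_j\le A\tau^2\}\ge\tfrac c2\,\tau^{2\nu-2\ell+2}=\tfrac c2\,\tau^N .\qedhere
\]
\end{proof}

\end{document}
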